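\documentclass{article}

\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newenvironment{proof}{\noindent\textsc{Proof: }}
{\hspace{\stretch{1}}$\Box$\medskip}

\begin{document}

\title{The number of peaks in the $f$-vector\\ of a simplicial polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $f$-vector of a simplicial $d$-polytope was once conjectured to be unimodal, and the McMullen correspondence gives counterexamples from dimension $20$ on. We determine how badly the conjecture fails: the largest possible number of peaks is $\bigl(\frac{3-2\sqrt2}{8}+o(1)\bigr)d$. We also find the sharp condition on an interval $[\sigma d,\tau d]$ under which the face numbers of these dimensions can be put in any prescribed order.
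\end{abstract}

\section{Introduction}

For a simplicial $d$-polytope, write $f_j$ for the number of its $j$-dimensional faces, and put $f_{-1}=f_d=1$. Its $h$-vector is defined by
\[
f_{d-1-x}=\sum_{k=0}^{d}h_{d-k}\binom{k}{x},\qquad x=0,\ldots,d,
\]
and satisfies $h_k=h_{d-k}\geq 0$. Its $g$-vector has the entries $g_0=1$ and $g_i=h_i-h_{i-1}$ for $1\leq i\leq\lfloor d/2\rfloor$. We then have $f=g\cdot M_d$, where $M_d$ is the matrix with entries
\[
m_{ij}=\binom{d+1-i}{d-j}-\binom{i}{d-j},\qquad 0\leq i\leq\lfloor d/2\rfloor,\quad 0\leq j\leq d-1.
\]
By the theorem of Billera, Lee and Stanley \cite{BL,S}, known as the McMullen correspondence, the $g$-vectors that occur are precisely the $M$-sequences. These are the nonnegative integer vectors with $g_0=1$ and $\partial^k(g_k)\leq g_{k-1}$ for $k>1$. All we need to know about the operator $\partial^k$ is that $\partial^k(t)=O(t^{(k-1)/k})$ for fixed $k$ (see \cite[Chapter 8]{Z}).

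The correspondence does not make the shape of the $f$-vector visible, and questions about that shape become questions about $M_d$. Bj\"orner \cite{B3} compared the face numbers of different polytopes by means of its $2\times2$ minors, and Bj\"orklund and Engstr\"om \cite{BE} proved that all of its minors are nonnegative. The classical question about the shape is the unimodality conjecture, which goes back to Motzkin in the late 1950s. Call a maximal block of equal consecutive face numbers a \emph{peak} if it exceeds both of its neighbours, and let $p(d)$ be the largest number of peaks in the $f$-vector of a simplicial $d$-polytope. For simplicial polytopes the conjecture said that $p(d)=1$. Bj\"orner \cite{B1} and Billera and Lee \cite{BL} gave counterexamples, and the first dimension with $p(d)>1$ is $20$; see Eckhoff \cite{E}. Bj\"orner \cite{B2} also showed that the face numbers rise up to dimension $\lfloor d/2\rfloor$ and fall from dimension $\lfloor 3(d-1)/4\rfloor$ on. This gives $p(d)\leq d/8+O(1)$, and leaves open how wildly they can behave in between. We know of no better upper bound, and of no earlier linear lower bound.

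We prove that
\[
\lim_{d\to\infty}\frac{p(d)}{d}=\frac{3-2\sqrt2}{8}=0.0214\ldots
\]
The upper bound uses only that $h$ is symmetric and nonnegative, so the same limit holds for simplicial homology spheres over any field. The lower bound comes from a stronger statement. We determine, apart from the boundary case, on which intervals of linear length the face numbers can be ordered arbitrarily. There are such intervals around every point strictly between $d/2$ and $3d/4$, and the longest runs asymptotically from
\[
\frac{7+2\sqrt2}{16}\,d\approx0.614\,d\qquad\textrm{to}\qquad\frac{19-6\sqrt2}{16}\,d\approx0.657\,d .
\]

The closest work in method concerns mixtures of Gaussians with bounded means. There the order of magnitude of the number of modes was found by bounding zeros of an entire function \cite{DYPS,PW} and by constructing nearly constant mixtures \cite{KK}. We use both ideas, in forms precise enough for the constants to meet. Lemma \ref{lem:range} is a discrete version of the restricted range inequalities of weighted potential theory \cite{ST}. The question of arbitrary orderings is modelled on the one for independent sets in \cite{AMSE}.

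\section{Meixner polynomials and arbitrary orderings}

Fix an integer $A\geq0$. The weights $w(N)=\binom{N}{A}2^{-N-1}$, $N=0,1,\ldots$, sum to $1$. For a real polynomial $s$ put $\|s\|^2=\sum_N s(N)^2w(N)$, and write $\|s\|_Z$ if the sum is restricted to a set $Z$. The orthonormal polynomials $\pi_0,\pi_1,\ldots$ for this weight are shifted Meixner polynomials with parameters $A+1$ and $1/2$ \cite[Section 9.10]{KLS}. Their recurrence is
\begin{equation}\label{eq:rec}
\begin{gathered}
N\pi_k=a_{k+1}\pi_{k+1}+b_k\pi_k+a_k\pi_{k-1},\\
a_k=\sqrt{2k(k+A)},\qquad b_k=2A+3k+1 .
\end{gathered}
\end{equation}
Their difference equation, after summation by parts, says that for $s=\sum s_k\pi_k$,
\begin{equation}\label{eq:dir}
\sum_N (N-A)\bigl(s(N)-s(N-1)\bigr)^2w(N)=\frac12\sum_k k\,s_k^2 .
\end{equation}

Call a set $I\subseteq\{0,\ldots,d-1\}$ \emph{free} if for every linear order on $I$ there is a simplicial $d$-polytope with $f_j<f_k$ whenever $j$ precedes $k$.

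\begin{theorem}\label{thm:free}
Let $0<\sigma<\tau<1$, let $I_d$ be the set of integers in $[\sigma d,\tau d]$, and put
\[
\lambda_\pm=\left(\sqrt{2-\sigma-\tau}\pm\sqrt{\frac{\tau-\sigma}{2}}\right)^2 .
\]
If $\lambda_->1/2$ and $\lambda_+<1$, then $I_d$ is free for all large $d$. If $\lambda_-<1/2$ or $\lambda_+>1$, then $I_d$ is free for only finitely many $d$.
\end{theorem}

\begin{proof}
Put $a=1-\tau$ and $\nu=(\tau-\sigma)/2$, so that
\[
\lambda_\pm=\bigl(\sqrt{2(a+\nu)}\pm\sqrt\nu\bigr)^2=2a+3\nu\pm2\sqrt{2\nu(\nu+a)} .
\]
Subsets of free sets are free. Adding one index for the first claim, or removing one for the second, we may assume that $I_d=\{d-x\mid A\leq x\leq A+2n\}$, where $A=ad+O(1)$ and $n=\nu d+O(1)$. Let $v_i$ be row $i$ of $M_d$ restricted to these columns, and let $\mathbf 1$ be the vector of ones. The formula
\[
q(N)=\sum_{x=A}^{A+2n}c_x\binom Nx=\binom NA\,r(N)
\]
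identifies the real vectors $c$ with the polynomials $r$ of degree at most $2n$. Under this identification
\begin{equation}\label{eq:pair}
\begin{gathered}
c\cdot v_i=q(d+1-i)-q(i),\\
c\cdot\mathbf 1=\sum_N q(N)2^{-N-1}=\sum_N r(N)w(N).
\end{gathered}
\end{equation}
Let $J$ be the set of integers $N$ with $(d+1)/2<N\leq d$. These are the numbers $d+1-i$ with $1\leq i\leq\lfloor d/2\rfloor$. The first claim rests on the following estimate.

\begin{lemma}\label{lem:range}
If $\lambda_->1/2$, $\lambda_+<1$ and $d$ is large, then every polynomial $r$ of degree at most $2n$ satisfies
\[
\sum_{N\notin J}|r(N)|w(N)\leq\frac14\sum_{N\in J}|r(N)|w(N).
\]
\end{lemma}

\begin{proof}
The hypotheses give $\nu<1/40$, $a>1/5$ and $1-2a>5\nu$. In particular $|J|>2n$, and $N-A\geq2n$ for $N\in J$.

We first treat squares. For $0\leq t\leq a$, the function $\sqrt{2(a+t)}+\sqrt t$ increases and the function $\sqrt{2(a+t)}-\sqrt t$ decreases. Hence there is an $\varepsilon>0$ such that, for large $d$ and all $k\leq n+\varepsilon d$, both numbers $b_k\pm(a_k+a_{k+1})$ lie between $(\frac12+\varepsilon)d$ and $(1-\varepsilon)d$. The symmetric matrix of multiplication by $N-3d/4$, truncated to these indices, therefore has norm at most $(\frac14-\varepsilon)d$. With $l=\lfloor\varepsilon d\rfloor$ we get
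\[
\|(N-3d/4)^ls\|\leq\bigl((\tfrac14-\varepsilon)d\bigr)^l\|s\|\qquad\textrm{if }\deg s\leq n .
\]
Outside $J$ we have $|N-3d/4|\geq d/4-1/2$. So for some $\eta>0$ independent of $d$,
\begin{equation}\label{eq:tail}
\sum_{N\notin J}s(N)^2w(N)\leq e^{-\eta d}\|s\|^2\qquad\textrm{if }\deg s\leq n .
\end{equation}

The sum over $J$ in the lemma is a norm, and the other sum is convex in $r$. We may thus assume that $r$ is an extreme point of the unit ball. Then $r$ has $2n$ distinct zeros in $J$. Indeed, otherwise the polynomials vanishing at its zeros in $J$ form a space of dimension at least two, on which the norm is linear near $r$. Let the zeros be $u_1<\cdots<u_{2n}$. After scaling, $r=s\tilde s$, where $s$ and $\tilde s$ are monic with zeros $u_1,u_3,\ldots$ and $u_2,u_4,\ldots$ respectively.

Since the zeros interlace, the residues of $\tilde s/s$ all have the same sign. Their sum has absolute value $\sum_i(u_{2i}-u_{2i-1})\leq d/2$. The same holds for $s/\tilde s$. By partial fractions, each quotient has absolute value at most $d$ at every integer that is not one of its poles. With $Z=\{u_2,u_4,\ldots,u_{2n}\}$ we obtain
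\begin{equation}\label{eq:inout}
\sum_{N\notin J}|r(N)|w(N)\leq de^{-\eta d}\|s\|^2,\qquad
\sum_{N\in J}|r(N)|w(N)\geq\frac1d\,\|s\|_{J\setminus Z}^2 .
\end{equation}

It remains to see that $s$ is not concentrated on $Z$. By (\ref{eq:dir}) we have $\|s(N)-s(N-1)\|_J\leq\frac12\|s\|$. On $J$, the ratio $w(N)/w(N-1)=N/(2N-2A)$ is at most a constant $C^2$ independent of $d$. No two elements of $Z$ are consecutive integers, and so
\[
\|s\|\leq\|s\|_Z+\|s\|_{Z^c}\leq\tfrac12\|s\|+(1+C)\|s\|_{Z^c}.
\]
Together with (\ref{eq:tail}), this bounds $\|s\|_{J\setminus Z}/\|s\|$ from below by a positive constant. Now (\ref{eq:inout}) proves the lemma.
\end{proof}

Assume that $\lambda_->1/2$ and $\lambda_+<1$. Let $c\neq0$ satisfy $c\cdot v_i\geq0$ for all $i\geq1$. For $N\in J$ we have $q(N)\geq q(d+1-N)$, and therefore
\[
q(N)\geq|q(N)|-2|q(d+1-N)| .
\]
The number $d+1-N$ lies outside $J$ and is smaller than $N$. By (\ref{eq:pair}) and the lemma,
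\[
c\cdot\mathbf 1\geq\sum_{N\in J}|r(N)|w(N)-3\sum_{N\notin J}|r(N)|w(N)>0 .
\]
By the separation theorem, $\mathbf 1$ is an interior point of the cone spanned by the $v_i$ with $i\geq1$. This cone therefore contains a vector whose coordinates are in any prescribed strict order. After a perturbation and a scaling, the vector is $\sum_{i\geq1}e_iv_i$ with positive integers $e_i$. For a large integer $T$, the vector $g=(1,Te_1,\ldots,Te_{\lfloor d/2\rfloor})$ is an $M$-sequence. The corresponding face numbers on $I_d$ are $v_0+T\sum e_iv_i$, and for large $T$ they are in the prescribed order. This proves the first claim.

For the second claim, suppose that $I_d$ is free. Then $\mathbf 1$ is a nonnegative combination of the $v_i$ with $i\geq0$. If it were not, the line through $\mathbf 1$ would miss the convex hull of the nonzero $v_i$, and some $c$ would satisfy $c\cdot\mathbf 1=0$ and $c\cdot v_i>0$ for all $v_i\neq0$. Since $v_0\neq0$, the scalar product of $c$ with the face numbers on $I_d$ would always be positive. By Chebyshev's sum inequality, these could then not be ordered oppositely to the entries of $c$.

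Now take $r(N)=\bigl(N-\frac{d+1}2\bigr)(d+1-N)s(N)^2$ with $\deg s<n$. Then $q(d+1-i)\geq0\geq q(i)$ for all $i$, so (\ref{eq:pair}) gives $\sum r(N)w(N)\geq0$. Choose
\[
s=\sum_{n-\sqrt d\leq k<n}(\pm1)^k\pi_k .
\]
By (\ref{eq:rec}), the coefficients of $(N-\lambda_\pm d)s$ in the basis $(\pi_k)$ are uniformly $o(d)$, except for four that are $O(d)$. Thus $\|(N-\lambda_\pm d)s\|=o(d)\|s\|$, and
\[
0\leq\sum_N r(N)w(N)=\Bigl((\lambda_\pm-\tfrac12)(1-\lambda_\pm)+o(1)\Bigr)d^2\|s\|^2 .
\]
If this holds for infinitely many $d$, then both $\lambda_-$ and $\lambda_+$ lie in $[\frac12,1]$.
\end{proof}

\section{Subharmonic functions and the number of peaks}

We extend $\binom kz$ to an entire function of $z$ by means of the gamma function. For $N\geq0$ and $\re z>0$ put
\[
L(N,z)=\re\bigl(N\log N-z\log z-(N-z)\log(N-z)\bigr),
\]
with principal logarithms. This function is continuous, and
\[
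\frac{\partial L}{\partial N}=\log\frac N{|N-z|} .
\]
Stirling's formula and the reflection formula give
\begin{equation}\label{eq:stirling}
\left|\binom k{dz}\right|\leq\exp\bigl(d\,L(k/d,z)+o(d)\bigr),
\end{equation}
uniformly for $0\leq k\leq d$ and for $z$ in a compact set. If $dz$ is an integer not exceeding $k$, the same formula holds with equality.

The closed disk with diameter $[\frac14,\frac12]$ lies in a slightly larger open disk $\Omega$ on which
\begin{equation}\label{eq:reflect}
L(N,z)\leq L(1-N,z)\qquad\textrm{for }0\leq N\leq\tfrac12 .
\end{equation}
To see this, note that $L(N,z)$ decreases up to $N_0=|z|^2/(2\re z)$ and increases afterwards. So it suffices that $N_0<\frac12$ and $L(0,z)<L(1-N_0,z)$, and these are open conditions. On the closed disk we have $N_0\leq\frac14$ and $L(0,z)=\pi|\im z|<0.4$. Since $L$ increases with $|\im z|$, we also have there $L(1-N_0,z)\geq L(\frac34,\re z)\geq L(\frac34,\frac14)>0.47$.

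Besides the basic theory of subharmonic functions \cite{R}, we need the following compactness theorem \cite[Theorem 4.1.9]{H}.

\begin{lemma}\label{lem:compact}
Let $U_d$ be subharmonic functions on a domain, uniformly bounded above on compact sets, and not tending to $-\infty$ uniformly on compact sets. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $U$. Along this subsequence the Riesz measures converge weakly, and $\limsup U_d(z_d)\leq U(z)$ whenever $z_d\to z$.
\end{lemma}

\begin{theorem}\label{thm:peaks}
The largest number of peaks in the $f$-vector of a simplicial $d$-polytope is
\[
p(d)=\left(\frac{3-2\sqrt2}{8}+o(1)\right)d .
\]
\end{theorem}

\begin{proof}
For $\sigma=(7+2\sqrt2)/16$ and $\tau=(19-6\sqrt2)/16$ we have $\lambda_-=\frac12$, $\lambda_+=1$ and $\tau-\sigma=(3-2\sqrt2)/4$. Theorem \ref{thm:free} applies to every shorter interval with the same midpoint. An order that goes alternately up and down gives the lower bound.

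For the upper bound, take polytopes of growing dimension $d$ whose number of peaks, divided by $d$, tends to a limit $\kappa$. We pass to subsequences without further mention.

\medskip\noindent\emph{The limit.}
Put $F(x)=\sum_kh_k\binom kx$, and scale $h$ so that $F(\lfloor d/2\rfloor)=1$. At the integers $0,\ldots,d$ this is a multiple of the reversed $f$-vector. The entire function
\[
D(z)=\sum_kh_k\binom kz(k-2z-1)
\]
satisfies, at these integers,
\[
D(x)=(x+1)\bigl(F(x+1)-F(x)\bigr)=\bigl(\bar k(x)-2x-1\bigr)F(x).
\]
Here $\bar k(x)$ is the mean of $k$ under the weights $h_k\binom kx$. The symmetry of $h$ gives $d/2\leq\bar k(x)\leq d$. Hence
\begin{equation}\label{eq:ends}
D(x)\geq F(x)\ \textrm{ for }x\leq d/4-1,\qquad D(x)\leq-F(x)\ \textrm{ for }x\geq d/2,
\end{equation}
and $F(x+1)/F(x)$ lies between $(d/2-x)/(x+1)$ and $d/(x+1)$. By the latter bounds and the Arzel\`a--Ascoli theorem, we may assume that $d^{-1}\log F(\lfloor dx\rfloor)$ converges uniformly on $[\frac14,\frac12]$ to a continuous function $\varphi(x)$.

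Each sign change of $D$ along the integers gives a real zero of $D$, and these zeros lie in different intervals $[x,x+1)$. Divide them by $d$ and give each the mass $1/d$. In the limit we get a measure $\omega$ on $[\frac14,\frac12]$ which has mass $2\kappa$ and is at most Lebesgue measure.

For $\frac12\leq N\leq1$ and $z\in\Omega$ define the continuous functions
\[
\rho(N)=\min_{1/4\leq x\leq1/2}\bigl(\varphi(x)-L(N,x)\bigr),\qquad
\Phi(z)=\max_{1/2\leq N\leq1}\bigl(\rho(N)+L(N,z)\bigr).
\]
From $h_k\binom kx\leq F(x)$ we get $h_k\leq\exp(d\rho(k/d)+o(d))$ for $k\geq d/2$. By (\ref{eq:stirling}), (\ref{eq:reflect}) and the symmetry of $h$, both $|F(dz)|$ and $|D(dz)|$ are at most $\exp(d\Phi(z)+o(d))$. In particular $\varphi\leq\Phi$ on $[\frac14,\frac12]$, and the definition of $\rho$ then gives $\varphi=\Phi$ there.

By (\ref{eq:ends}), Lemma \ref{lem:compact} applies to $U_d(z)=d^{-1}\log|D(dz)|$ on $\Omega$. The limit satisfies $U\leq\Phi$, and its Riesz measure is at least $\omega$. The set
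\[
E=\{x\in[\tfrac14,\tfrac12]\mid U(x)=\varphi(x)\}
\]
is closed, and by (\ref{eq:ends}) it contains $\frac14$ and $\frac12$.

For $x\in[\frac14,\frac12]$, let $\mathcal N(x)$ be the set of $N$ at which the maximum defining $\Phi(x)$ is attained. If $x<x'$, then $L(N,x')-L(N,x)$ is strictly increasing in $N$, so
\begin{equation}\label{eq:mono}
\max\mathcal N(x)\leq\min\mathcal N(x').
\end{equation}
As $\xi\to0$ in the complex plane, the maximizers for $\Phi(x+\xi)$ approach $\mathcal N(x)$. If $x\notin\mathcal N(x)$, which is automatic for $x<\frac12$, then $L$ is smooth near these points, and hence
\begin{equation}\label{eq:slope}
U(x+\xi)\leq\varphi(x)+\max_{N\in\mathcal N(x)}\Bigl(\re\xi\cdot\log\frac{N-x}x\Bigr)+o(|\xi|).
\end{equation}

By (\ref{eq:mono}), the set $\mathcal N(x)$ is a single point for all but countably many $x$. Let $x<\frac12$ be such a point of $E$. By (\ref{eq:slope}), the mean of $U$ on the circle of radius $t$ around $x$ is at most $U(x)+o(t)$. Jensen's formula then gives $\omega([x-t/2,x+t/2])=o(t)$. Since $\omega$ is absolutely continuous, it follows that $\omega(E)=0$.

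\medskip\noindent\emph{Plateaus.}
Call a component $(x_-,x_+)$ of $[\frac14,\frac12]\setminus E$ a \emph{plateau}. On a plateau $U<\varphi$. So $D(x)/F(x)\to0$, uniformly over the integers $x$ with $x/d$ in a compact part of it. Therefore $\varphi$ equals a constant $\varphi_0$ on $[x_-,x_+]$.

If $x_-<x<x_+$ and $N\in\mathcal N(x)$, then $L(N,\cdot)$ has a local maximum at $x$ on the real axis, and so $N=2x$. Consequently
\begin{equation}\label{eq:rho}
\rho(N)=\varphi_0-N\log2\qquad\textrm{for }2x_-\leq N\leq2x_+ .
\end{equation}
By (\ref{eq:mono}) we also have $\max\mathcal N(x_-)=2x_-$ and $\min\mathcal N(x_+)=2x_+$. In particular (\ref{eq:slope}) holds at both ends of the plateau. Put
\[
\mu_-=\min\mathcal N(x_-),\qquad\mu_+=\max\mathcal N(x_+).
\]
The intervals $(\mu_-,\mu_+)$ of different plateaus are disjoint subintervals of $[\frac12,1]$. This follows from (\ref{eq:mono}), and from the fact that $\mathcal N(x)=\{2x\}$ at a common end of two plateaus. We will show that every plateau satisfies
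\begin{equation}\label{eq:goal}
\omega\bigl((x_-,x_+)\bigr)\leq\tfrac12\bigl(\sqrt{\mu_+}-\sqrt{\mu_-}\bigr)^2 .
\end{equation}
Summing over the plateaus then gives
\[
2\kappa\leq\frac12\Bigl(1-\frac1{\sqrt2}\Bigr)^2=\frac{3-2\sqrt2}4,
\]
which is the theorem.

\medskip\noindent\emph{A rational map.}
Fix a plateau and define
\[
\beta=\sqrt{2x_+},\quad\gamma=\sqrt{2x_-},\quad\Delta=\beta-\gamma,\quad
\alpha=\beta\,\frac{3\gamma-\beta}{3\beta-\gamma},\quad\delta=\frac{\alpha\gamma}\beta .
\]
Then $0<\delta<\alpha<\gamma<\beta\leq1$. Consider the functions
\[
z(\zeta)=\frac{\beta^2}2\,\frac{(\zeta+\gamma)(\zeta+\delta)}{(\zeta+\alpha)(\zeta+\beta)},\qquad
K(\zeta)=\beta^2\,\frac{\zeta^2-\gamma^2}{\zeta^2-\beta^2}.
\]
The identity $2(\zeta+\alpha)(\zeta-\gamma)-(\zeta-\alpha)(\zeta+\gamma)=(\zeta-\beta)(\zeta+\delta)$ shows that
\begin{equation}\label{eq:ratios}
\frac{2(K-z)}K=\frac{(\zeta-\alpha)(\zeta+\gamma)}{(\zeta+\alpha)(\zeta-\gamma)},\qquad
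\frac{K-z}z=\frac{(\zeta-\alpha)(\zeta+\gamma)}{(\zeta-\beta)(\zeta+\delta)}.
\end{equation}
The zeros and poles of $z$ interlace, and
\[
z(\zeta)=x_+-\frac{c_1}{\zeta+\alpha}-\frac{c_2}{\zeta+\beta},\qquad c_1,c_2>0,\qquad
\frac{c_1}\alpha+\frac{c_2}\beta=x_+-x_- .
\]
Thus $z$ maps $[0,\infty]$ increasingly onto $[x_-,x_+]$, and it maps the closed right half-plane into the closed disk with this diameter. The same expansion gives
\begin{equation}\label{eq:density}
vz'(v)\leq\frac{x_+-x_-}4=\frac{\Delta(\beta+\gamma)}8\qquad\textrm{for }v>0 .
\end{equation}
Direct computation gives
\begin{equation}\label{eq:values}
\begin{aligned}
z(\beta)-z(\alpha)&=\frac{\Delta^2}2,&\qquad\frac{\beta-\alpha}{\beta+\alpha}&=\frac{2\Delta}{\beta+\gamma},\\
c_1+c_2&=\frac{\beta\Delta(\alpha+\beta)}2,&\qquad\alpha\beta z'(0)&=\frac{\gamma\Delta(\alpha+\beta)}2 .
\end{aligned}
\end{equation}

Put $H(N,z)=L(N,z)-N\log2$. We claim that on the imaginary axis
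\begin{equation}\label{eq:boundary}
\Phi(z(\zeta))\leq\varphi_0+H(K(\zeta),z(\zeta)).
\end{equation}
By continuity we may take $\zeta\neq0$. Then $\gamma^2<K\leq\beta^2$, and $K=2|K-z|$ by (\ref{eq:ratios}). Since $z$ lies in the disk with diameter $[x_-,x_+]$,
\begin{equation}\label{eq:disk}
N-x_+\leq|N-z|\leq N-x_-\qquad\textrm{for }N\geq\tfrac12 .
\end{equation}
So $L(N,z)-L(N,x_+)$ decreases in $N$, and $L(N,z)-L(N,x_-)$ increases. We have $\rho(N)\leq\varphi_0-L(N,x_\pm)$, with equality at $N=2x_\pm$. Hence the maximum defining $\Phi(z)$ is attained on $[\gamma^2,\beta^2]$, where by (\ref{eq:rho}) the function to be maximized is $\varphi_0+H(N,z)$. Its derivative has the sign of the concave quadratic $N^2-4|N-z|^2$. This quadratic is nonnegative at $\gamma^2$ by (\ref{eq:disk}), and it vanishes at $K$. The maximum is therefore at $K$, which proves (\ref{eq:boundary}).

\medskip\noindent\emph{A harmonic majorant.}
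The function
\[
\Pi(\zeta)=z'(\zeta)\log\frac{\zeta+\gamma}{\zeta+\delta}
+\int_\alpha^\beta\left(\frac{z'(\zeta)-z'(v)}{\zeta-v}+\frac{z'(v)}{\zeta+v}\right)dv
\]
is holomorphic for $\re\zeta>-\delta$. Let $P(\zeta)=\re\int_0^\zeta\Pi$. Off the segment $[\alpha,\beta]$ we have, by (\ref{eq:ratios}),
\begin{equation}\label{eq:Pi}
\Pi(\zeta)=z'(\zeta)\log\frac{K-z}z-\int_\alpha^\beta\frac{2vz'(v)}{\zeta^2-v^2}\,dv,
\end{equation}
where the logarithm vanishes at $0$ and at $\infty$. This expression is holomorphic near $\infty$ and is $O(\zeta^{-2})$ there, so $P$ extends harmonically across $\infty$.

On the imaginary axis the integral in (\ref{eq:Pi}) is real, and so it does not contribute to $P$. Also $\partial H/\partial N=0$ at $(K,z)$. Hence $P(\zeta)$ and $H(K(\zeta),z(\zeta))$ have the same derivative along the axis. Both vanish at $0$, so they agree on the axis, and $P(\infty)=H(2x_+,x_+)=0$. From (\ref{eq:Pi}) we read off
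\[
\begin{aligned}
P(\zeta)&=2Y_0\re\zeta+O(|\zeta|^2)&&\textrm{at }0,&\qquad Y_0&=\int_\alpha^\beta\frac{z'(v)}v\,dv,\\
P(\zeta)&=2X_0\re\zeta^{-1}+O(|\zeta|^{-2})&&\textrm{at }\infty,&\qquad X_0&=\int_\alpha^\beta vz'(v)\,dv .
\end{aligned}
\]

Let $\tilde\omega$ be the measure on $(0,\infty)$ that corresponds under $z$ to the restriction of $\omega$ to the plateau. It is at most $z'(v)\,dv$. Put
\[
m=\int d\tilde\omega,\qquad X=\int v\,d\tilde\omega,\qquad Y=\int v^{-1}\,d\tilde\omega .
\]
The subharmonic function $U\circ z-\varphi_0-P$ has Riesz measure at least $\tilde\omega$. By (\ref{eq:boundary}) it is nonpositive on the boundary of the right half-plane, including $\infty$. The Riesz decomposition therefore gives, for every $T>1$ and $\re\zeta\geq0$,
\[
U(z(\zeta))\leq\varphi_0+P(\zeta)-\int_{1/T}^T\log\left|\frac{\zeta+v}{\zeta-v}\right|d\tilde\omega(v).
\]

We now argue as in Julia's lemma on angular derivatives. Put
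\[
\ell_-=\log\frac{x_-}{\mu_--x_-}\geq0,\qquad\ell_+=\log\frac{\mu_+-x_+}{x_+}\geq0 .
\]
On the right half of a small circle around $0$, the function $U(z(\zeta))-\varphi_0$ is at most
\[
2\Bigl(Y_0-\int_{1/T}^Tv^{-1}\,d\tilde\omega\Bigr)\re\zeta+o(|\zeta|).
\]
On the left half it is at most $z'(0)\ell_-|\re\zeta|+o(|\zeta|)$, by (\ref{eq:slope}). It vanishes at the centre, because $x_-\in E$, so its mean on the circle is nonnegative. Let the radius tend to $0$ and then $T$ to $\infty$. Together with the same argument in the variable $1/\zeta$, this yields
\begin{equation}\label{eq:julia}
Y\leq Y_0+\tfrac12z'(0)\ell_-,\qquad X\leq X_0+\tfrac12(c_1+c_2)\ell_+ .
\end{equation}

\medskip\noindent\emph{The mass of a plateau.}
The function $\psi(v)=\alpha+\beta-v-\alpha\beta/v$, $v>0$, is positive exactly on $(\alpha,\beta)$. For $\theta>0$ put
\[
\chi(v)=\max\bigl(\psi(\theta v),0\bigr)-\psi(\theta v)\,1_{[\alpha,\beta]}(v).
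\]
Then $\chi\geq0$, and
\[
\int_0^\infty\chi(v)\frac{dv}v=\int_\alpha^\beta\bigl(\psi(v)-\psi(\theta v)\bigr)\frac{dv}v=(\beta-\alpha)(\theta+\theta^{-1}-2).
\]
Using $d\tilde\omega\leq z'(v)\,dv$, and then (\ref{eq:density}) and (\ref{eq:values}), we find
\[
\begin{aligned}
(\alpha+\beta)m-\theta X-\frac{\alpha\beta}\theta Y
&=\int\psi(\theta v)\,d\tilde\omega\\
&\leq\int_\alpha^\beta\psi(\theta v)z'(v)\,dv+\int_0^\infty\chi(v)z'(v)\,dv\\
&\leq(\alpha+\beta)\frac{\Delta^2}4(\theta+\theta^{-1})-\theta X_0-\frac{\alpha\beta}\theta Y_0 .
\end{aligned}
\]
By (\ref{eq:julia}) and (\ref{eq:values}) this becomes
\[
m\leq\frac\Delta4\Bigl(\theta(\Delta+\beta\ell_+)+\theta^{-1}(\Delta+\gamma\ell_-)\Bigr).
\]
The best choice of $\theta$ gives
\begin{equation}\label{eq:mass}
2m\leq\sqrt{\Delta(\Delta+\beta\ell_+)}\,\sqrt{\Delta(\Delta+\gamma\ell_-)} .
\end{equation}

Write $\sqrt{\mu_+}=\beta+t_+$ and $\sqrt{\mu_-}=\gamma-t_-$, where $t_\pm\geq0$. Then
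\[
\ell_+=\log\bigl(1+4t_+/\beta+2t_+^2/\beta^2\bigr)\leq4t_+/\beta,
\]
so the first factor in (\ref{eq:mass}) is at most $\Delta+2t_+$. For the second factor, we have $\ell_-=-\log y$ with $y=2\mu_-/\gamma^2-1\leq1$. Here $1-y\leq4t_-/\gamma$, and $y\geq2\Delta/\gamma$ because $2\mu_-\geq1\geq\beta^2$. Thus
\[
\ell_-\leq(1-y)+\frac{(1-y)^2}{2y}\leq\frac{4t_-}\gamma+\frac{4t_-^2}{\gamma\Delta},
\]
and the second factor is at most $\Delta+2t_-$. Altogether
\[
2m\leq(\Delta+2t_+)(\Delta+2t_-)\leq(\Delta+t_++t_-)^2=\bigl(\sqrt{\mu_+}-\sqrt{\mu_-}\bigr)^2 .
\]
This is (\ref{eq:goal}), and the theorem follows.
\end{proof}

\end{document}
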